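\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{indentfirst}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\irn}{\int_{\R^N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
{\Large{\sc Ground states and multiple solutions of a periodic
Schr\"odinger equation at a spectral edge: a short proof}}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the equation $-\Delta u+V(x)u=g(x,u)$ in $\R^N$ with periodic
coefficients, where $0$ is the upper end of a spectral band of $-\Delta+V$
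and $g$ is superlinear, subcritical and monotone in the sense of Nehari.
Mederski showed that there is a ground state, and that there are infinitely
many geometrically distinct solutions if $g$ is odd. We give short,
self-contained proofs of both results. They rest on an explicit map of the
Nehari-Pankov manifold which lowers the energy by a factor depending on the
size of the gradient. As a result every minimizing sequence is a Palais-Smale
sequence, and multiplicity follows by iterating the map and applying the
Borsuk-Ulam theorem.
\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

The subject of this note is the problem
\begin{equation}\label{NSE}
\left\{
\begin{array}{ll}
-\Delta u+V(x)u=g(x,u) & \hbox{in }\R^N,\\
u(x)\to0 & \hbox{as }|x|\to\infty,
\end{array}
\right.
\end{equation}
with $V$ and $g$ periodic in $x$. Its solutions are profiles of standing waves
in periodic media such as photonic crystals \cite{Pankov}. The spectrum of
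$S:=-\Delta+V$ is a union of bands, and much depends on the position of $0$.
If $0$ lies in a gap, solutions can be found by linking \cite{KS}, and ground
states by minimizing over a set introduced by Pankov \cite{Pankov}; see
Szulkin and Weth \cite{SW}.

When $0$ is the upper end of a band, the quadratic form of $S$ no longer
controls the $H^1$-norm. Bartsch and Ding \cite{BD} proved existence and
multiplicity in this case under the Ambrosetti-Rabinowitz condition. That
condition was weakened or replaced, as regards existence, in \cite{WZ,YCD}.
Mederski \cite{Med} obtained a ground state and infinitely many solutions
under the hypotheses below, and Qin and Tang \cite{QT} later found ground
states under other superquadratic conditions. Put $G(x,s):=\int_0^sg(x,\sigma)\,d\sigma$,
and let $2^*:=2N/(N-2)$ for $N\geq3$ and $2^*:=\infty$ for $N\leq2$.

\medskip
\noindent{\bf (V)} $V$ is continuous and $\Z^N$-periodic, $0\in\sigma(S)$, and
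$\sigma(S)$ does not meet $(0,\beta]$ for some $\beta>0$.

\noindent{\bf (G1)} $g:\R^N\times\R\to\R$ is continuous and $\Z^N$-periodic in $x$.

\noindent{\bf (G2)} $|g(x,s)|\leq a(|s|^{\mu-1}+|s|^{p-1})$ on $\R^N\times\R$,
where $a>0$ and $2<\mu\leq p<2^*$.

\noindent{\bf (G3)} $G(x,s)\geq b|s|^\mu$ whenever $|s|\leq1$, where $b>0$.

\noindent{\bf (G4)} $\inf_xG(x,s)/s^2\to\infty$ as $|s|\to\infty$.

\noindent{\bf (G5)} $g(x,s)/|s|$ increases strictly in $s$ on each of the
half-lines $s<0$ and $s>0$.
\medskip

The energy
\begin{equation}\label{energy}
\J(u)=\frac12\irn|\nabla u|^2+V(x)u^2\,dx-\irn G(x,u)\,dx
\end{equation}
extends from $H^1(\R^N)$ to the space $E_{2,\mu}$ of \cite{Med}, which is
recalled in Section \ref{SecVar}. The Nehari-Pankov manifold
$\cN\subset E_{2,\mu}$, defined in \eqref{Nehari}, contains all nontrivial
critical points of $\J$. We prove the two theorems of \cite{Med}.

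\begin{Th}\label{Th1}
Under $(V)$ and $(G1)$--$(G5)$, the number $\inf_{\cN}\J$ is positive and is
attained at a solution $u\in\cN$ of \eqref{NSE}. This ground state lies in
$H^2_{loc}(\R^N)$ and in $L^t(\R^N)$ for every $t\in[\mu,2^*]$.
\end{Th}

\begin{Th}\label{Th2}
Suppose in addition that $g(x,-s)=-g(x,s)$. Then \eqref{NSE} has infinitely
many geometrically distinct pairs $\pm u$ of solutions, all lying in
$H^2_{loc}(\R^N)$ and in $L^t(\R^N)$ for every $t\in[\mu,2^*]$.
\end{Th}

The proof in \cite{Med} uses an abstract theorem of \cite{BM}, modelled on
\cite{SW}. One shows that $\cN$ is homeomorphic to a sphere, which requires a
Brezis-Lieb argument, and that the induced functional is of class $C^1$. Then
Ekeland's principle gives Theorem \ref{Th1}, while a pseudo-gradient flow, a
deformation lemma and the genus give Theorem \ref{Th2}. The other routes to a
Palais-Smale sequence at the level $\inf_\cN\J$ that we know of use an
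infinite-dimensional linking theorem \cite{Tang,Med2}, Clarke's
subdifferential \cite{PKS}, or a $C^1$ reduction followed by the mountain pass
theorem \cite{MSS}.

Here all of this is replaced by one inequality. To $u\in\cN$ we assign an
explicit point $\hat u\in\cN$, and a few lines of algebra show that
\begin{equation}\label{intro}
\Big(1+\frac{\|\J'(u)\|^2}{\|u^+\|^2}\Big)\J(\hat u)\leq\J(u),
\end{equation}
where $u^+$ is the positive spectral component of $u$. Thus a bounded
minimizing sequence is automatically a Palais-Smale sequence. For Theorem
\ref{Th1} we do not even need $u\mapsto\hat u$ to be continuous. For Theorem
\ref{Th2}, the iterates of this map take the place of the flow. A second
simplification concerns the space $E_{2,\mu}$, whose Lebesgue embeddings we
read off from a heat kernel bound. No theorem of critical point theory is
quoted. We rely only on standard linear facts and the Borsuk-Ulam theorem.

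Several ideas are borrowed. For positive definite problems, a map of this kind
goes back to Nehari \cite{Nehari}, and Coffman \cite{Cof1,Cof2} used such maps
instead of a flow in Lusternik-Schnirelmann theory. For indefinite problems,
gradient methods with a step size are studied in \cite{GT}. We have not found
\eqref{intro} in the literature on the indefinite case. The pointwise
inequality behind it is that of Szulkin and Weth \cite[Lem.~2.2]{SW} (compare
also condition (F5) in \cite{MSS}). They use it to compare $u$ with the points
of its own half-space, and we apply it to a different half-space as well.
Lemmas \ref{LemBounded} and \ref{LemCompact} rearrange the coercivity argument
of \cite{SW,Med}, and Lemma \ref{LemTrap} adapts the discreteness of
Palais-Smale sequences from \cite{BD} and \cite[Lem.~2.14, 2.15]{SW}.

Section \ref{SecVar} sets up the function space, and Section \ref{SecAbs}
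contains the proof of \eqref{intro}. Theorem \ref{Th1} is proved in Section
\ref{SecGround} and Theorem \ref{Th2} in Section \ref{SecMult}.

\section{Variational setting}\label{SecVar}

We write $|\cdot|_t$ for the norm of $L^t=L^t(\R^N)$ and $C$ for positive
constants. Let $L^2=L^+\oplus L'$ be the spectral decomposition of $S$
corresponding to $(0,\infty)$ and $(-\infty,0]$. Since $S$ is bounded below,
it is a bounded operator on $L'$, and $L'\subset H^2$. Hence
$H^1=E^+\oplus E'$, where $E^+:=H^1\cap L^+$ and $E':=L'$. Put
$$\|u\|_E:=\big||S|^{1/2}u\big|_2,\qquad
|u|_{2,\mu}:=\inf\{|u_1|_2+|u_2|_\mu:\ u=u_1+u_2\}.$$
By $(V)$, $\|\cdot\|_E$ is a Hilbert norm on $E^+$ equivalent to the
$H^1$-norm. We denote its scalar product by $\langle\cdot,\cdot\rangle$. As
$S$ is unbounded, $\dim E^+=\infty$.

\subsection{Function space}

Following \cite{Med}, let $E'_{2,\mu}$ be the completion of $E'$ in the norm
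$\|w\|:=(\|w\|_E^2+|w|_{2,\mu}^2)^{1/2}$, and let
$E_{2,\mu}:=E^+\oplus E'_{2,\mu}$. We abbreviate these three spaces to
$$X:=E_{2,\mu},\qquad X^+:=E^+,\qquad X':=E'_{2,\mu},$$
write $u=u^++u'$ accordingly, and set $\|u\|^2:=\|u^+\|_E^2+\|u'\|^2$. The
following embeddings are known \cite{BD,Med}; we give a different proof.

\begin{Lem}\label{LemSpace}
$X$ is reflexive and embeds continuously and injectively into $L^\mu\cap L^p$
and into $H^1_{loc}$.
\end{Lem}

\begin{proof}
The embeddings of $X^+$ are Sobolev's. Let $w\in E'$ and $f:=e^Sw\in L'$.
Since $(1-e^\lambda)^2\leq|\lambda|$ for $\lambda\leq0$, we have
$|f-w|_2\leq\|w\|_E$, so $|f|_{2,\mu}\leq2\|w\|$. If $\Gamma$ is the Gaussian
kernel of $e^{\Delta}$, the Trotter product formula gives
$$|w|=|e^{-S}f|\leq e^{|V|_\infty}\,\Gamma*|f|\quad\hbox{a.e.}$$
By Young's inequality, convolution with $\Gamma$ is bounded from both $L^2$
and $L^\mu$ to $L^t$ for $t\geq\mu$. Therefore
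$$|w|_\mu+|w|_p\leq C\|w\|.$$
Moreover $\Delta w=Vw-Sw$ and $|Sw|_2\leq C\|w\|_E$, so the interior estimate
for $\Delta$ yields $\|w\|_{H^1(B)}\leq C_B\|w\|$ on each ball $B$. These
bounds pass to the completion. Since $|w|_{2,\mu}\leq|w|_\mu\leq C\|w\|$, the
map $w\mapsto(w,|S|^{1/2}w)$ identifies $X'$ with a closed subspace of
$L^\mu\times L'$. Hence $X$ is reflexive.

For injectivity, suppose that $v\in X^+$, $w_n\in E'$, $v+w_n\to0$ in $L^\mu$
and $|S|^{1/2}w_n\to\xi$ in $L'$. We must show that $v=0$ and $\xi=0$. We have
$Sw_n\to-|S|^{1/2}\xi$ in $L^2$, so $Sv=|S|^{1/2}\xi\in L'$ in the sense of
distributions. Testing with $v\in L^+$ gives $\|v\|_E=0$. Then
$|S|^{1/2}\xi=0$, and $|\xi|_2^2=\lim\irn w_n\,|S|^{1/2}\xi\,dx=0$.
\end{proof}

By Lemma \ref{LemSpace} and $(G2)$, the energy \eqref{energy} extends to the
$C^1$ functional
$$\J(u)=\frac12\|u^+\|^2-I(u),\qquad
I(u):=\frac12\|u'\|_E^2+\irn G(x,u)\,dx$$
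on $X$, and $I'$ is bounded on bounded sets. By $(G2)$ and $(G5)$, the
quotient $q(x,s):=g(x,s)/s$ tends to $0$ as $s\to0$ and increases strictly
with $|s|$ on each half-line. So for $s\neq0$ we have $q>0$, $G>0$ and
$$H(x,s):=\frac12g(x,s)s-G(x,s)
=\int_0^s\big(q(x,s)-q(x,\sigma)\big)\sigma\,d\sigma>0.$$
In particular $G(x,s)/s^2$ increases with $|s|$, and $(G3)$ gives
\begin{equation}\label{Glower}
G(x,s)\geq b\min\{s^2,|s|^\mu\}\quad\hbox{for all }x,s.
\end{equation}

If $u_n\wto u$ in $X$, then $u_n\to u$ in $L^p_{loc}$ by Rellich's theorem,
and a.e.\ along a subsequence. It follows that
\begin{equation}\label{weak}
I(u)\leq\liminf I(u_n),\qquad \J'(u_n)h\to\J'(u)h\quad\hbox{for each }h\in X.
\end{equation}
The first statement uses Fatou's lemma. For the second, $g(x,u_n)\to g(x,u)$
in $L^{p/(p-1)}_{loc}$, and the integral of $|g(x,u_n)h|$ outside a large ball
is uniformly small by $(G2)$ and H\"older's inequality.

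By a \emph{translation} we mean a map $u\mapsto u(\cdot+k)$ with $k\in\Z^N$.
Translations commute with $S$, so they are isometries of $X$ which preserve
$X^+$, $X'$ and $\J$. We need Lions' lemma in the following form.

\begin{Lem}\label{LemLions}
If $(v_n)$ is bounded in $X^+$ and $|v_n|_\mu+|v_n|_p\not\to0$, then suitable
translates of a subsequence converge weakly to some $v\neq0$.
\end{Lem}

\begin{proof}
Let $t\in\{\mu,p\}$ and $Q:=(0,1)^N$. Summing the Sobolev inequality over the
cubes $Q+k$ gives
$|v_n|_t^t\leq C\|v_n\|_{H^1}^2\sup_k|v_n|_{L^t(Q+k)}^{t-2}$. So for one such
$t$, translates of a subsequence stay away from $0$ in $L^t(Q)$. Now use
Rellich's theorem.
\end{proof}

\begin{Lem}\label{LemReg}
Every critical point $u\in X$ of $\J$ solves \eqref{NSE} and belongs to
$H^2_{loc}\cap L^t$ for $\mu\leq t\leq\infty$.
\end{Lem}

\begin{proof}
For $\varphi\in C_0^\infty$ the identity
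$\J'(u)\varphi=\irn uS\varphi-g(x,u)\varphi\,dx$ holds on $H^1$, hence on $X$
by density. So a critical point solves $-\Delta u+Wu=0$ weakly, where
$W:=V-q(x,u)$ and $q(x,0):=0$. As $|W|\leq C(1+|u|^{p-2})$, the norms of $W$
in $L^r(B(y,2))$ are bounded uniformly in $y$ for
$r:=p/(p-2)>\max\{1,N/2\}$. For such linear equations one has the local estimate
$$|u|_{L^\infty(B(y,1))}\leq C|u|_{L^2(B(y,2))},$$
where $C$ depends only on $N$, $r$ and a bound for $|W|_{L^r(B(y,2))}$
\cite[Th.~C.1.2]{Simon}. Since $u\in L^\mu$, the right-hand side is bounded
and tends to $0$ as $|y|\to\infty$. Thus $u\in L^\mu\cap L^\infty$ and $u$
vanishes at infinity. Finally $\Delta u\in L^\infty$, so $u$ is continuous and
lies in $H^2_{loc}$.
\end{proof}

\section{Abstract setting}\label{SecAbs}

This section uses only that $X^+$ is a Hilbert space, that
$\|u\|^2=\|u^+\|^2+\|u'\|^2$, and that $\J(u)=\frac12\|u^+\|^2-I(u)$ with
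$I\in C^1(X,\R)$. Let $\Sigma$ be the unit sphere of $X^+$. For $v\in\Sigma$
let $X(v):=\{sv+w:\ s\geq0,\ w\in X'\}$. The Nehari-Pankov manifold is
\begin{equation}\label{Nehari}
\cN:=\{u\in X\setminus X':\ \J'(u)u=0\hbox{ and }\J'(u)|_{X'}=0\}.
\end{equation}
We assume two conditions, which are verified in the next section.

\medskip
\noindent$(J1)$ $I\geq0$, and for all $u,y\in X$ and $t\geq0$,
$$I(y)\geq I(u)+I'(u)\Big(ty-\frac{1+t^2}2u\Big),$$
with strict inequality if $y\neq u$.

\noindent$(J2)$ There is $\alpha>0$ such that, for each $v\in\Sigma$, $\J$ has
a maximum on $X(v)$, and this maximum is at least $\alpha$.

\begin{Prop}\label{PropDescent}
Assume $(J1)$ and $(J2)$.

\noindent$(a)$ For $v\in\Sigma$, the set $\cN\cap X(v)$ consists of one point
$m(v)$, the only maximizer of $\J$ on $X(v)$. With $\Psi:=\J\circ m$ we have
$c:=\inf_\cN\J=\inf_\Sigma\Psi>0$, and $\|u^+\|\geq\sqrt{2c}$ on $\cN$.

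\noindent$(b)$ Let $u=m(v)$, and let $z\in X^+$ be defined by
$\langle z,h\rangle=I'(u)h$ for $h\in X^+$. Then $z\neq0$, and
$$Tv:=\frac z{\|z\|},\qquad\theta(v):=\frac{\|\J'(u)\|}{\|u^+\|}$$
satisfy
\begin{equation}\label{descent}
\big(1+\theta(v)^2\big)\Psi(Tv)\leq\Psi(v),\qquad\|Tv-v\|\leq\theta(v).
\end{equation}
Moreover $Tv=v$ if and only if $\J'(u)=0$.
\end{Prop}

The first inequality in \eqref{descent} is \eqref{intro}, with $\hat u=m(Tv)$.

\begin{proof}
Let $u$ be any point of $\cN$. Put $r:=\|u^+\|$ and $v:=u^+/r$, and define $z$
as in $(b)$. Since $I'(u)$ vanishes on $X'$, we have
$$I'(u)y=\langle z,y^+\rangle,\qquad
\J'(u)y=\langle u^+-z,y^+\rangle\qquad\hbox{for all }y\in X.$$
The condition $\J'(u)u=0$ says that $z-u^+$ is orthogonal to $u^+$. Hence
\begin{equation}\label{pyth}
\langle z,u^+\rangle=r^2,\qquad\|z\|^2=r^2+\|\J'(u)\|^2.
\end{equation}
Now $(J1)$ reads
$\J(y)\leq\J(u)+\frac12\|y^+\|^2-t\langle z,y^+\rangle+\frac12t^2r^2$.
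If $\langle z,y^+\rangle\geq0$, we may take $t=\langle z,y^+\rangle/r^2$ and
obtain
\begin{equation}\label{key}
\J(y)\leq\J(u)+\frac12\Big(\|y^+\|^2-\frac{\langle z,y^+\rangle^2}{r^2}\Big),
\end{equation}
with strict inequality if $y\neq u$.

$(a)$ For $y\in X(v)$ we have $\langle z,y^+\rangle=r\|y^+\|$, so the bracket
in \eqref{key} vanishes. Thus each point of $\cN$ is the only maximizer of
$\J$ on its half-space. Conversely, the maximizer given by $(J2)$ is not in
$X'$, where $\J\leq0$, so it belongs to $\cN$. Finally $c\geq\alpha$, and
$\frac12\|u^+\|^2\geq\J(u)\geq c$ on $\cN$.

$(b)$ By \eqref{pyth}, $z\neq0$. Take $y=m(Tv)$. Then
$\langle z,y^+\rangle=\|z\|\|y^+\|$, and \eqref{pyth} and \eqref{key} give
$$\J(y)\leq\J(u)-\frac12\|y^+\|^2\theta(v)^2\leq\J(u)-\J(y)\theta(v)^2.$$
The remaining claims hold because, by \eqref{pyth}, $\theta(v)$ is the tangent
of the acute angle between the unit vectors $v$ and $Tv$.
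\end{proof}

\section{Ground state solutions}\label{SecGround}

We return to the functional of Section \ref{SecVar}.

\begin{Lem}\label{LemJ1}
Condition $(J1)$ holds.
\end{Lem}

\begin{proof}
Clearly $I\geq0$. For the term $\frac12\|u'\|_E^2$, the two sides of the
inequality differ by $\frac12\|y'-tu'\|_E^2\geq0$. For the integral term it
suffices to show, for real $s,y$ and $t\geq0$ and with $x$ suppressed, that
$$G(y)+H(s)\geq g(s)\Big(ty-\frac{t^2}2s\Big),\quad\hbox{strictly if }y\neq s.$$
If $sy\leq0$, the right-hand side is nonpositive, and the left-hand side is
positive unless $s=y=0$. If $sy>0$, the right-hand side equals
$\frac12q(s)\big(y^2-(y-ts)^2\big)\leq\frac12q(s)y^2$, while
$$G(y)+H(s)-\frac12q(s)y^2=\int_s^y\big(q(\sigma)-q(s)\big)\sigma\,d\sigma$$
is nonnegative, and positive if $y\neq s$.
\end{proof}

The next lemma is the only place where $(G4)$ is used.

\begin{Lem}\label{LemBounded}
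Let $v_n\in\Sigma$ and $v_n\wto v\neq0$. If $u_n\in X(v_n)$ and
$\J(u_n)\geq0$, then $(u_n)$ is bounded.
\end{Lem}

\begin{proof}
Put $r_n:=\|u_n^+\|$, so that $I(u_n)\leq r_n^2/2$ and $\|u_n'\|_E\leq r_n$.
Splitting $u_n$ into its parts on $\{|u_n|>1\}$ and $\{|u_n|\leq1\}$, we get
$|u_n|_{2,\mu}\leq C(r_n+r_n^{2/\mu})$ from \eqref{Glower}. As
$|u_n^+|_{2,\mu}\leq Cr_n$, it follows that $\|u_n\|\leq C(1+r_n)$.

Suppose that $r_n\to\infty$ along a subsequence. We may then assume that
$u_n/r_n\to y$ weakly and a.e. Since $y^+=v\neq0$, the function $y$ is nonzero
on a set of positive measure. By $(G4)$ and Fatou's lemma,
$$\frac12\geq\irn\frac{G(x,u_n)}{r_n^2}\,dx\to\infty,$$
which is absurd.
\end{proof}

\begin{Lem}\label{LemJ2}
Condition $(J2)$ holds.
\end{Lem}

\begin{proof}
By $(G2)$, $\J(\rho v)\geq\frac12\rho^2-C(\rho^\mu+\rho^p)=:\alpha>0$ for a
fixed small $\rho>0$ and all $v\in\Sigma$. A maximizing sequence in $X(v)$ is
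bounded by Lemma \ref{LemBounded}, so a subsequence converges weakly. Its
$X^+$-components lie on a ray and therefore converge strongly. By \eqref{weak}
the limit is a maximizer.
\end{proof}

Proposition \ref{PropDescent} now applies. We also note that
\begin{equation}\label{JH}
\J(u)=\irn H(x,u)\,dx\quad\hbox{whenever }\J'(u)u=0.
\end{equation}
So a nontrivial critical point has positive energy. It therefore lies outside
$X'$ and belongs to $\cN$.

\begin{Lem}\label{LemCompact}
If $u_n\in\cN$ and $\J(u_n)\leq d$, then suitable translates of a subsequence
converge weakly to some $u\neq0$. In particular,
$\{u\in\cN:\ \J(u)\leq d\}$ is bounded.
\end{Lem}

\begin{proof}
Write $u_n=m(v_n)$ and put $s:=\sqrt{2d+2}$. Since $u_n$ maximizes $\J$ on
$X(v_n)$,
$$d\geq\J(sv_n)=d+1-\irn G(x,sv_n)\,dx.$$
By $(G2)$, $|v_n|_\mu+|v_n|_p\not\to0$. After translating and passing to a
subsequence, $v_n\wto v\neq0$ by Lemma \ref{LemLions}. By Lemma
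\ref{LemBounded} we may assume that $u_n\wto u$ and
$\|u_n^+\|\to r\geq\sqrt{2c}$. Then $u^+=rv\neq0$. The last claim follows
because translations are isometries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Take any $u_n=m(v_n)\in\cN$ with $\J(u_n)\to c>0$. By Lemma \ref{LemCompact}
we may assume that $u_n\to u\neq0$ weakly and a.e. By \eqref{descent},
$$c\big(1+\theta(v_n)^2\big)\leq\J(u_n)\to c,$$
so $\|\J'(u_n)\|=\theta(v_n)\|u_n^+\|\to0$. Hence $\J'(u)=0$ by \eqref{weak},
and $u\in\cN$. By \eqref{JH} and Fatou's lemma,
$c\leq\J(u)\leq\lim\J(u_n)=c$. Lemma \ref{LemReg} gives the remaining
assertions.
\end{proof}

\section{Multiple solutions}\label{SecMult}

The \emph{orbit} of a function is the set of its translates, and two solutions
are \emph{geometrically distinct} if their orbits differ. Let $g$ be odd in
$s$. Then $m$ and $T$ are odd and commute with translations, while $\Psi$ is
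even and constant on orbits. By Proposition \ref{PropDescent}, $m$ maps
$$K:=\{v\in\Sigma:\ Tv=v\}$$
bijectively onto the set of nontrivial critical points of $\J$. By Lemma
\ref{LemReg}, it suffices to show that $K$ contains infinitely many orbits.

\begin{Lem}\label{LemCont}
$\Psi$ and $T$ are continuous on $\Sigma$.
\end{Lem}

\begin{proof}
Let $v_n\to v$, $u_n:=m(v_n)$ and $u:=m(v)=sv+w$ with $w\in X'$. By Lemma
\ref{LemBounded}, $(u_n)$ is bounded. If $u_n\wto y$ along a subsequence, then
$y\in X(v)$ and $u_n^+=\|u_n^+\|v_n\to y^+$. By \eqref{weak} and the
maximality of $u_n$,
$$\J(y)\geq\limsup\J(u_n)\geq\liminf\J(u_n)\geq\lim\J(sv_n+w)=\J(u),$$
so $y=u$. Thus, for the whole sequence, $u_n^+\to u^+$ and $\J(u_n)\to\J(u)$,
and hence $I(u_n)\to I(u)$. In particular $\Psi$ is continuous.

For $T$ we use \v Smulian's argument from convex analysis. Let $z_n,z$
correspond to $u_n,u$ as in Proposition \ref{PropDescent}$(b)$. For
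$h\in X^+$, $(J1)$ with $t=1$ gives
$I(u+h)\geq I(u_n)+\langle z_n,u^++h-u_n^+\rangle$. Since $(z_n)$ is bounded,
$$\langle z_n-z,h\rangle\leq I(u+h)-I(u)-I'(u)h+\eps_n,$$
where $\eps_n\to0$ does not depend on $h$. Taking the supremum over
$\|h\|=\delta$ gives $\limsup\|z_n-z\|\leq o(\delta)/\delta$. Letting
$\delta\to0$ we get $z_n\to z$, so $Tv_n\to Tv$.
\end{proof}

\emph{From now on suppose, for a contradiction, that $K$ consists of finitely
many orbits $\cO_1,\dots,\cO_M$.} For $v,\tilde v\in K$ we have
$\tilde v(\cdot+k)\wto0$, and hence $\|v-\tilde v(\cdot+k)\|\to\sqrt2$, as
$|k|\to\infty$. Consequently there is $\kappa\in(0,2]$ such that distinct
points of $K$ are at distance at least $\kappa$. Also, no orbit contains both
$v$ and $-v$, since otherwise $|v|$ would be invariant under a nonzero
translation, which is impossible in $L^2\setminus\{0\}$.

By \eqref{descent}, $\Psi(T^jv)$ is nonincreasing in $j$. Denote its limit by
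$\ell(v)$. The next lemma says that iterates which lose little energy cannot
travel far. We shall use the elementary inequality
\begin{equation}\label{normalize}
\Big\|\frac y{\|y\|}-\frac{\tilde y}{\|\tilde y\|}\Big\|
\leq\frac{2\|y-\tilde y\|}{\|y\|}\qquad(y,\tilde y\neq0).
\end{equation}

\begin{Lem}\label{LemTrap}
If $v_n\in\Sigma$, $\Psi(v_n)\leq d$ and $\Psi(v_n)-\ell(v_n)\to0$, then
$\sup_{j}\|T^jv_n-v_n\|\to0$.
\end{Lem}

\begin{proof}
By \eqref{descent},
\begin{equation}\label{steps}
c\,\|T^{j+1}v_n-T^jv_n\|^2\leq c\,\theta(T^jv_n)^2
\leq\Psi(v_n)-\ell(v_n)\to0
\end{equation}
uniformly in $j$. Put $r_0:=\sqrt{2c}$. By Lemma \ref{LemCompact} there is $R$
such that $\|u\|\leq R$ whenever $u\in\cN$ and $\J(u)\leq d$.

If the claim fails, there is $\delta$ with $0<\delta<\kappa r_0/(2R)$ such
that, along a subsequence, some iterate of $v_n$ is farther than $\delta$ from
$v_n$. Let $\tilde v_n$ be the first such iterate, and put $u_n:=m(v_n)$,
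$\tilde u_n:=m(\tilde v_n)$. By \eqref{steps},
$$\|v_n-\tilde v_n\|\to\delta,\qquad\J'(u_n)\to0,\qquad\J'(\tilde u_n)\to0.$$
The differences $h_n:=u_n^+-\tilde u_n^+$ satisfy $\|h_n\|\geq r_0\delta/2$ by
\eqref{normalize}. On the other hand, by $(G2)$,
\begin{align*}
\|h_n\|^2&=\big(\J'(u_n)-\J'(\tilde u_n)\big)h_n
+\irn\big(g(x,u_n)-g(x,\tilde u_n)\big)h_n\,dx\\
&\leq o(1)+C(|h_n|_\mu+|h_n|_p).
\end{align*}
So Lemma \ref{LemLions} applies to $(h_n)$. Translating $u_n$ and $\tilde u_n$
together and passing to a subsequence, we get $u_n\wto u$ and
$\tilde u_n\wto\tilde u$ with $u\neq\tilde u$. Both limits are critical points
by \eqref{weak}. We may also assume that $\|u_n^+\|\to r$ and
$\|\tilde u_n^+\|\to\tilde r$, where $r,\tilde r\in[r_0,R]$. Then
$$v_n\wto y:=u^+/r,\qquad\tilde v_n\wto\tilde y:=\tilde u^+/\tilde r,
\qquad\|y-\tilde y\|\leq\delta.$$
By symmetry let $u\neq0$. Then $u\in\cN$, so $\|y\|\geq r_0/R$. If
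$\tilde u\neq0$, then $y/\|y\|$ and $\tilde y/\|\tilde y\|$ are distinct
points of $K$, because $m$ sends them to $u$ and $\tilde u$. Hence
$\|y-\tilde y\|\geq\kappa\|y\|/2$ by \eqref{normalize}. The same bound is
trivial if $\tilde u=0$. In both cases $\delta\geq\kappa r_0/(2R)$, contrary
to the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
For $v\in\Sigma$, Lemma \ref{LemTrap} with $v_n=T^nv$ shows that $(T^nv)$ is a
Cauchy sequence. By Lemma \ref{LemCont}, its limit $\Lambda v$ lies in $K$ and
$\Psi(\Lambda v)=\ell(v)$. The map $\Lambda:\Sigma\to K$ is odd. We claim that
\begin{equation}\label{Lambda}
v_n\to v\hbox{ and }\ell(v_n)=\ell(v)\hbox{ for all }n
\quad\Longrightarrow\quad\Lambda v_n=\Lambda v\hbox{ for large }n.
\end{equation}
Indeed, each $T^j$ is continuous, so we can let $j_n\to\infty$ slowly enough
that $y_n:=T^{j_n}v_n\to\Lambda v$. Then $\Psi(y_n)\to\ell(v)=\ell(y_n)$, and
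Lemma \ref{LemTrap} gives $\|\Lambda y_n-y_n\|\to0$. Thus
$\Lambda v_n=\Lambda y_n\to\Lambda v$, and \eqref{Lambda} follows since $K$ is
discrete.

The nonempty sets $B_i:=\Lambda^{-1}(\cO_i)$, $i=1,\dots,M$, cover $\Sigma$,
and $\ell$ is constant on each $B_i\cup(-B_i)$. If $v\in B_i$, then $-v$ is
not in the closure of $B_i$, for otherwise \eqref{Lambda} would put both
$\Lambda v$ and $-\Lambda v$ in $\cO_i$. So the continuous odd function
$$f_i(v):=\dist(-v,B_i)-\dist(v,B_i)$$
is positive on $B_i$. Hence $(f_1,\dots,f_M):\Sigma\to\R^M$ is continuous, odd
and nowhere zero. Its restriction to the unit sphere of an
$(M+1)$-dimensional subspace of $X^+$ contradicts the Borsuk-Ulam theorem.
\end{proof}

\end{document}
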